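\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\lc}{\lesssim}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Random one-sided ergodic Hilbert transform]{Weak $(1,1)$ estimate for the random one-sided ergodic Hilbert transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A30, 42B20; Secondary 42B25, 60F15}
\keywords{Ergodic Hilbert transform, random weights, maximal operator, weak $(1,1)$}

\begin{abstract}
Rosenblatt proved in 1988 that, for almost every choice of signs $\varepsilon_n$, the series $\sum_{n\geq1}\varepsilon_nf(T^ny)/n$ converges almost everywhere for every measure-preserving map $T$ and every $f\in L^2$. This extends to $L^p$ for $1<p<\infty$. We settle the endpoint $p=1$: the series converges almost everywhere for all $f\in L^1$, and its maximal function is of weak type $(1,1)$. For independent, identically distributed symmetric weights in place of the signs, the same conclusion holds if and only if the weights belong to $L\log\log L$. It fails for the Thue--Morse signs.
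\end{abstract}

\maketitle

\section{Introduction}

Let $(Y,\mu,T)$ be a measure-preserving system, where $\mu$ is $\sigma$-finite and $T$ need not be invertible. Given a sequence of weights $(X_n)_{n\geq1}$, the associated one-sided ergodic Hilbert transform is the series
\begin{equation}\label{e:series}
\sum_{n=1}^\infty\frac{X_n}{n}f(T^ny).
\end{equation}
For invertible $T$, the unweighted two-sided series converges almost everywhere for all $f\in L^1$ by a theorem of Cotlar \cite{Cot}. The one-sided series with $X_n=1$ need not converge, even if $f$ has mean zero \cite{Hal,DE}.

In 1988 Rosenblatt \cite{Ros} showed that random signs restore convergence. Almost every choice of signs works simultaneously for all systems and all $f\in L^2$, and interpolation gives the same result in $L^p$ for $1<p<\infty$. Unbounded weights and more general operators were later studied in \cite{Ass,BW,CL,Cun,CC}. Krause, Lacey and Wierdl \cite{KLW} reached $L^1$ for the deterministic weights $e^{2\pi i p(n)}$, where $p$ is a suitable Hardy field function. For bounded random weights they proved sparse bounds which cover $L^p$ with $p>1$. To our knowledge, the case $f\in L^1$ has remained open, even for random signs.

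We solve this problem, and we allow unbounded weights.

\begin{theorem}\label{t:main}
Let $X_1,X_2,\dots$ be independent real random variables. Let $\xi\geq0$ be a random variable with $\PP(|X_n|>t)\leq\PP(\xi>t)$ for all $n$ and $t>0$. Assume one of the following:
\begin{itemize}
\item[(a)] every $X_n$ is symmetric and $\E\,\xi\log\log(e^e+\xi)<\infty$;
\item[(b)] every $X_n$ has mean zero and $\E\,\xi\log(2+\xi)<\infty$.
\end{itemize}
Then for almost every outcome $\omega$ there is a finite constant $C_\omega$ with the following property. For every system $(Y,\mu,T)$ and every $f\in L^1(\mu)$, the series \eqref{e:series} converges $\mu$-almost everywhere, and
\begin{equation}\label{e:weakmain}
\lambda\,\mu\Big\{y:\ \sup_N\Big|\sum_{n=1}^N\frac{X_n(\omega)}{n}f(T^ny)\Big|>\lambda\Big\}\leq C_\omega\|f\|_{L^1(\mu)}\qquad(\lambda>0).
\end{equation}
\end{theorem}

Both moment conditions are optimal. This is a direct consequence of known results on random series.

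\begin{theorem}\label{t:sharp}
Let $(X_n)$ be independent and identically distributed. Suppose that, almost surely, \eqref{e:series} converges almost everywhere for all rotations of the circle and all $f\in L^1$. If $X_1$ is symmetric, then $\E|X_1|\log\log(e^e+|X_1|)<\infty$. If $X_1$ has mean zero and is bounded below, then $\E|X_1|\log(2+|X_1|)<\infty$.
\end{theorem}

The results for $p>1$ rest on a uniform bound for the exponential sums of the weights. Such a bound is not enough in $L^1$. Let $t(n)=(-1)^{\sigma(n)}$ be the Thue--Morse sequence, where $\sigma(n)$ is the sum of the binary digits of $n$. Gelfond \cite{Gel} proved that
\begin{equation}\label{e:gelfond}
\sup_\theta\Big|\sum_{n<N}t(n)e^{2\pi in\theta}\Big|\leq CN^{\log3/\log4}.
\end{equation}

\begin{theorem}\label{t:TM}
For every irrational rotation $T$ of the circle there is $f\in L^1$ such that the partial sums of $\sum_{n\geq1}t(n)f(T^ny)/n$ are unbounded for almost every $y$.
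\end{theorem}

Theorem \ref{t:main} has two main difficulties. The first concerns the interaction of distant scales. We use the $TT^*$ method of Christ \cite{Chr}, which was adapted to discrete averages by Urban and Zienkiewicz \cite{UZ} and by LaVictoire \cite{LaV}. For a singular integral, this method normally requires the correlation of any two dyadic blocks of the kernel to be small at every shift. Random signs do not have this property, because each finite pattern reappears in every sufficiently late block. We show that an $\ell^4$ bound for the correlation can replace the pointwise bound. The shifts with large correlation are then too rare for a function of controlled height and density to exploit. The proof of Theorem \ref{t:TM} shows what happens when these shifts are frequent.

The second difficulty is the supremum over $N$. We discard the points at which too many scales are active, arrange the remaining dyadic intervals in generations, and apply the Rademacher--Menshov theorem. This linearization is the one used by Lai \cite{Lai} for rough singular integrals; earlier forms appear in \cite{KL,KLW}. For weights of size $2^i$ it loses a power of $i$. We recover this loss by treating about $\log i$ scales with the trivial $\ell^1$ bound, in the spirit of Seeger, Tao and Wright \cite{STW}. This is where the class $L\log\log L$ enters.

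\subsection*{Outline of the paper}
Section \ref{s:basic} reduces Theorem \ref{t:main} to two probabilistic lemmas and a decay estimate, Proposition \ref{p:key}. In Section \ref{s:lin} we linearize the maximal operator in that proposition. The linearized operator is estimated in Section \ref{s:bessel}, and the probabilistic lemmas are proved in Section \ref{s:prob}. Section \ref{s:sharp} contains the proofs of Theorems \ref{t:sharp} and \ref{t:TM}.

\subsection*{Notation}
We write $\#E$ for the cardinality of $E$, $\chi_E$ for its indicator, $\|\cdot\|_p$ for the norm of $\ell^p(\Z)$, and $e(\theta)=e^{2\pi\sqrt{-1}\,\theta}$. From now on $i$ is an index. For $j\geq0$ let $I_j=[2^j,2^{j+1})\cap\Z$, and define $j(n)$ by $n\in I_{j(n)}$. The relation $A\lc B$ means $A\leq CB$, where $C$ may depend on the law of the weights and on $\omega$, but not on $f$ or on any index.

\section{Proof of Theorem \ref{t:main}: some basic estimates}\label{s:basic}

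\subsection{A reduction}
For $f:\Z\to\mathbb C$ put
\[
H_Nf(x)=\sum_{n=1}^N\frac{X_n}{n}f(x-n),\qquad H^*f=\sup_N|H_Nf|.
\]
Our main task is the following estimate on the integers.

\begin{theorem}\label{t:Z}
Under the hypotheses of Theorem \ref{t:main}, almost surely there is $C_\omega<\infty$ such that $\#\{H^*f>C_\omega\}\leq C_\omega\|f\|_1$ for all finitely supported $f$.
\end{theorem}

By homogeneity this is a weak $(1,1)$ inequality. It implies \eqref{e:weakmain} by Calder\'on's transference argument \cite{Cal}. Indeed, given $F\in L^1(\mu)$ and integers $M,N_0$, apply it to $f_y(x)=F(T^{-x}y)\chi_{[-M-N_0,0]}(x)$. For $0\leq k<M$ and $N\leq N_0$, the value $H_Nf_y(-k)$ is the $N$th partial sum of the series for $F$ at $T^ky$. Integrate in $y$, divide by $M$, and let first $M$ and then $N_0$ tend to infinity. The convergence of the series is proved in Subsection \ref{ss:conv}.

\subsection{Decomposition of the weights}
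Let $i(n)$ be the least integer $i\geq0$ with $|X_n|\leq2^i$, and let $X_{n,i}=X_n\chi_{\{i(n)=i\}}$. Put $p_0=1$ and $p_i=\PP(\xi>2^{i-1})$ for $i\geq1$, and define
\[
c_i=2^ip_i,\qquad m_i=\sup_n|\E X_{n,i}|,\qquad s_i=\lceil12\log_2(i+2)\rceil .
\]
Then $\PP(i(n)=i)\leq p_i$ and $\E|X_{n,i}|\leq c_i$. Moreover
\begin{equation}\label{e:sums}
\sum_{i\geq0}s_ic_i<\infty,\qquad\sum_{i\geq0}(i+s_i+1)m_i<\infty .
\end{equation}
The first sum is finite because $\xi\in L\log\log L$. The second vanishes in case (a). In case (b) it is finite because $m_i\leq c_i$ and $\xi\in L\log L$.

Set $Z_{n,i}=X_{n,i}-\E X_{n,i}$ and $Z'_{n,i}=|X_{n,i}|-\E|X_{n,i}|$. Since $\E X_n=0$,
\begin{equation}\label{e:ZZ}
X_n=\sum_{i\geq0}Z_{n,i},\qquad|Z_{n,i}|\leq Z'_{n,i}+2c_i .
\end{equation}
Let $W$ denote either $Z$ or $Z'$. For fixed $i$, the variables $W_{n,i}$ are independent and have mean zero, with $|W_{n,i}|\leq2^{i+1}$ and $\E W_{n,i}^2\leq2^ic_i$. Define the kernels
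\[
K_{j,i}(n)=\frac{W_{n,i}}{n}\chi_{I_j}(n).
\]
They satisfy
\begin{equation}\label{e:size}
\|K_{j,i}\|_\infty\leq2^{i+1-j},\qquad v_{j,i}:=\E\|K_{j,i}\|_2^2\lc2^{i-j}.
\end{equation}

Randomness is used only through the next two lemmas. The first controls the weights that are large compared with their index. For $k\geq0$ let
\[
A_k=\{n:\ j(n)-i(n)\leq k\},\qquad B_k=\{n:\ k<j(n)-i(n)\leq k+s_{i(n)}\}.
\]

\begin{lemma}\label{l:count}
Almost surely, $\#A_k\lc2^k$ and $\sum_{n\in B_k}|X_n|/n\lc1$ for all $k\geq0$.
\end{lemma}

The second describes the cancellation. Call a quadruple of integers \emph{unpaired} if one of its entries differs from the other three.

\begin{lemma}\label{l:canc}
Almost surely, the following hold for $W=Z$ and $W=Z'$ and all $0\leq i\leq j$.
\begin{itemize}
\item[(i)] For every interval $I\subseteq I_j$ and every real $\theta$,
\[
\Big|\sum_{n\in I}K_{j,i}(n)e(n\theta)\Big|\lc(j+1)2^{(i-j)/2}.
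\]
\item[(ii)] For $0\leq j'\leq j$ and $h\in\Z$, put
\[
R_{j,j',i}(h)=\sum_nK_{j,i}(n+h)K_{j',i}(n)-v_{j,i}\chi_{\{j'=j,\ h=0\}}.
\]
Then $|R_{j,j',i}(h)|\lc(j+1)4^i2^{-j-j'/2}$.
\item[(iii)] For every unpaired $(n_1,\dots,n_4)\in[0,2^{j+1})^4$,
\[
\Big|\sum_h\prod_{r=1}^4K_{j,i}(h+n_r)\Big|\lc(j+1)16^i2^{-7j/2}.
\]
\end{itemize}
\end{lemma}

From now on we fix an outcome $\omega$ for which both lemmas hold.

\subsection{Calder\'on--Zygmund decomposition}
Fix a finitely supported $f$. Let $\mathcal Q$ be the family of maximal dyadic intervals of integers, singletons included, on which the average of $|f|$ exceeds $1$. For $Q=[a,a+q)\in\mathcal Q$ let $Q^*=[a,a+3q)$, and let $E^*$ be the union of the $Q^*$. Let $f_j$ be the function obtained by setting $f$ equal to zero on all $Q\in\mathcal Q$ of length at least $2^j$. Then:
\begin{itemize}
\item[(cz-i)] $\#E^*\leq3\|f\|_1$;
\item[(cz-ii)] $f(x-n)=f_j(x-n)$ whenever $x\notin E^*$ and $n\in I_j$;
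\item[(cz-iii)] $\sum_{y\in D}|f_{j'}(y)|\leq2^j$ for $j'\leq j$ and every dyadic interval $D$ of length $2^j$.
\end{itemize}
To see (cz-iii), note that either $D$ lies in some $Q\in\mathcal Q$, in which case $f_{j'}=0$ on $D$, or the average of $|f|$ on $D$ is at most $1$.

We also split by height. Let $\Lambda_0=\{|f|\leq1\}$ and $\Lambda_k=\{2^{k-1}<|f|\leq2^k\}$ for $k\geq1$, and put $f_{j,k}=f_j\chi_{\Lambda_k}$. By (cz-iii), $f_{j,k}=0$ for $k>j$. We set $f_{j,k}=0$ for $k<0$. For $x\notin E^*$, (cz-ii) and \eqref{e:ZZ} give
\begin{equation}\label{e:split}
H_Nf(x)=\sum_{i,j\geq0}\ \sum_{k=0}^j\ \sum_{n\in I_j,\,n\leq N}\frac{Z_{n,i}}{n}f_{j,k}(x-n)=\mathcal A_N(x)+\mathcal B_N(x).
\end{equation}
Here $\mathcal A_N$ collects the terms with $j-i-k\leq s_i$, and $\mathcal B_N$ collects the others.

\subsection{Estimates for the two parts}
The first part needs no cancellation.

\begin{proposition}\label{p:A}
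We have $\#\{\sup_N|\mathcal A_N|>1\}\lc\|f\|_1$.
\end{proposition}

\begin{proof}
Write $Z_{n,i}=X_{n,i}-\E X_{n,i}$, and put $F_k=|f|\chi_{\Lambda_k}$. Since $X_{n,i}=0$ unless $i=i(n)$, we have $\sup_N|\mathcal A_N|\leq G_1+G_2+G_3$, where
\begin{align*}
G_1(x)&=\sum_{k\geq1}\sum_{n\in A_k}\frac{|X_n|}{n}F_k(x-n),\\
G_2(x)&=\sum_{n\in A_0}\frac{|X_n|}{n}F_0(x-n)+\sum_{k\geq0}\sum_{n\in B_k}\frac{|X_n|}{n}F_k(x-n),\\
G_3(x)&=\sum_{k\geq0}\sum_{i\geq0}m_i\sum_{j=k}^{k+i+s_i}\sum_{n\in I_j}\frac1nF_k(x-n).
\end{align*}
By Lemma \ref{l:count},
\[
\#\supp G_1\leq\sum_{k\geq1}\#A_k\cdot\#\Lambda_k\lc\sum_{k\geq1}2^k\,\#\Lambda_k\lc\|f\|_1 .
\]
The same lemma shows that $A_0$ is finite and that $\|G_2\|_1\lc\|f\|_1$. Finally $\|G_3\|_1\lc\|f\|_1$ by \eqref{e:sums}. Chebyshev's inequality completes the proof.
\end{proof}

For the second part we fix $i$ and $s=j-i-k$. Define
\[
S^W_{i,s}f=\sup_l\Big|\sum_{i+s\leq j\leq l}K_{j,i}*f_{j,j-i-s}\Big|,
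\]
where the kernels are formed from $W\in\{Z,Z'\}$. The following decay in $s$ is the central estimate of the paper.

\begin{proposition}\label{p:key}
For $W\in\{Z,Z'\}$, $i\geq0$, $s\geq1$ and $\tau>0$,
\[
\#\{S^W_{i,s}f>\tau\}\lc\big(2^{-i-s}+\tau^{-2}(i+s)^42^{-s}\big)\|f\|_1 .
\]
\end{proposition}

Assuming this for now, we prove Theorem \ref{t:Z}. Let $N\in I_l$. For given $i$ and $s$, the complete blocks $j<l$ contribute at most $S^Z_{i,s}f$ to $|\mathcal B_N|$. By \eqref{e:ZZ}, the incomplete block $j=l$ contributes at most
\[
\sum_{n\in I_l}\frac{Z'_{n,i}}{n}|f_{l,l-i-s}(x-n)|+2c_i2^{-l}\sum_{n\in I_l}|f_{l,l-i-s}(x-n)|.
\]
The functions $f$ and $|f|$ have the same family $\mathcal Q$ and the same sets $\Lambda_k$. Hence the first term is at most $2S^{Z'}_{i,s}|f|(x)$. By (cz-iii), the sum of the second term over $s$ is at most $4c_i$. Therefore
\[
\sup_N|\mathcal B_N|\leq\sum_{i\geq0}\sum_{s>s_i}\big(S^Z_{i,s}f+2S^{Z'}_{i,s}|f|\big)+4\sum_{i\geq0}c_i .
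\]
Apply Proposition \ref{p:key} with $\tau=(i+s)^{-3}$. These thresholds are summable in $(i,s)$. So $\sup_N|\mathcal B_N|$ is bounded by a constant outside a set of cardinality
\[
\lc\|f\|_1\sum_{i\geq0}\sum_{s>s_i}(i+s)^{10}2^{-s}\lc\|f\|_1\sum_{i\geq0}(i+s_i)^{10}(i+2)^{-12}\lc\|f\|_1 .
\]
Together with \eqref{e:split}, (cz-i) and Proposition \ref{p:A}, this proves Theorem \ref{t:Z}.

\subsection{Almost everywhere convergence}\label{ss:conv}
By \eqref{e:weakmain} and density, it is enough to prove convergence for $F\in L^1(\mu)\cap L^\infty(\mu)$. Write $X_n=X_n^\flat+X_n^\sharp$, where $X_n^\flat$ is the sum of the $Z_{n,i}$ with $j(n)\leq i+s_i$. By Lemma \ref{l:count} and \eqref{e:sums},
\[
\sum_n\frac{|X_n^\flat|}{n}\leq\sum_{n\in A_0\cup B_0}\frac{|X_n|}{n}+\sum_i(i+s_i+1)m_i<\infty .
\]
So the series with weights $X_n^\flat$ converges absolutely.

Put $\eta_j=\sum_{i:\,i+s_i<j}(j+1)2^{(i-j)/2}$. The choice of $s_i$ gives $\sum_j\eta_j<\infty$. Let $I\subseteq I_j$ be an interval. Composition with $T$ is an isometry of $L^2(\mu)$, so Lemma \ref{l:canc}(i) and von Neumann's inequality give
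\begin{equation}\label{e:blockL2}
\Big\|\sum_{n\in I}\frac{X_n^\sharp}{n}F\circ T^n\Big\|_{L^2(\mu)}\lc\eta_j\|F\|_{L^2(\mu)}.
\end{equation}
The same lemma with $W=Z'$ and $\theta=0$, combined with \eqref{e:ZZ}, gives
\begin{equation}\label{e:blockL1}
\sum_{n\in I}\frac{|X_n^\sharp|}{n}\lc\eta_j+2^{-j}\#I .
\end{equation}
Fix $r$, and divide each $I_j$ with $j\geq r$ into $2^r$ equal intervals. By \eqref{e:blockL2}, the series formed by the sums over these intervals converges absolutely almost everywhere. By \eqref{e:blockL1}, the oscillation at infinity of the full sequence of partial sums is then $\lc2^{-r}\|F\|_{L^\infty(\mu)}$ almost everywhere. Letting $r\to\infty$ proves convergence.

It remains to prove Proposition \ref{p:key} and Lemmas \ref{l:count} and \ref{l:canc}.

\section{Proof of Proposition \ref{p:key}: linearizing the maximal operator}\label{s:lin}

In this section and the next, $W$, $i$ and $s$ are fixed. We write $K_j=K_{j,i}$ and $g_j=f_{j,j-i-s}$ for $j\geq i+s$, and we put $j_0=8(i+s)$. The functions $g_j$ have disjoint supports, so $\sum_j\|g_j\|_1\leq\|f\|_1$. They also satisfy
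\begin{equation}\label{e:height}
|g_j|\leq2^{j-i-s},\qquad|g_j|>2^{j-i-s-1}\ \text{ on }\supp g_j\ \text{ if }j>i+s .
\end{equation}

\subsection{Two preliminary results}
We use the Rademacher--Menshov theorem in the following form; see \cite[Theorem 10.6]{DTT}.

\begin{lemma}\label{l:RM}
Let $\beta_1,\dots,\beta_U\in\ell^2(\Z)$, and suppose that $\|\sum_u\epsilon_u\beta_u\|_2\leq B$ for all signs $\epsilon_u$. Then
\[
\Big\|\max_{w\leq U}\Big|\sum_{u\leq w}\beta_u\Big|\Big\|_2\lc B\log(2+U).
\]
\end{lemma}

Its hypothesis will come from the next proposition, which is proved in Section \ref{s:bessel}.

\begin{proposition}\label{p:bessel}
If $|\phi_j|\leq|g_j|$ for all $j>j_0$, then
\[
\Big\|\sum_{j>j_0}K_j*\phi_j\Big\|_2^2\lc2^{-s}\|f\|_1 .
\]
\end{proposition}

\subsection{The small scales}
By Plancherel's theorem, Lemma \ref{l:canc}(i) and \eqref{e:height},
\[
\|K_j*g_j\|_2\lc(j+1)2^{(i-j)/2}\big(2^{j-i-s}\|f\|_1\big)^{1/2}=(j+1)2^{-s/2}\|f\|_1^{1/2}.
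\]
Summing over $j\leq j_0$ and using Chebyshev's inequality, we get
\begin{equation}\label{e:small}
\#\Big\{\sum_{i+s\leq j\leq j_0}|K_j*g_j|>\frac\tau3\Big\}\lc\tau^{-2}(i+s)^42^{-s}\|f\|_1 .
\end{equation}

\subsection{A partition of dyadic intervals}
For $\alpha\in\{0,\frac13\}$ consider the grid
\[
\mathcal D^\alpha=\big\{2^m\big([0,1)+q+(-1)^m\alpha\big):\ m,q\in\Z\big\}.
\]
Two intervals of the same grid are either nested or disjoint. At length $2^m$, the endpoints of one grid are at distance at least $2^m/3$ from those of the other. Hence, for $j>j_0$ and $y\in\supp g_j$, the set $y+I_j$ lies in an interval $J$ of length $2^{j+2}$ belonging to one of the two grids. Assign $y$ to one such $J$. Let $g_J$ be the restriction of $g_j$ to the points assigned to $J$, and put $K_J=K_j$. Then
\[
K_j*g_j=\sum_{|J|=2^{j+2}}K_J*g_J,\qquad\supp(K_J*g_J)\subseteq J .
\]

Fix one grid, and let $\mathcal J$ be the finite family of its intervals with $g_J\neq0$. By \eqref{e:height}, each $J\in\mathcal J$ satisfies $|J|\leq2^{i+s+3}\|g_J\|_1$. The $g_J$ have disjoint supports, so
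\[
\sum_{x\in\Z}\sum_{J\in\mathcal J}\chi_J(x)=\sum_{J\in\mathcal J}|J|\leq2^{i+s+3}\|f\|_1 .
\]
Let $U=4^{i+s}$, and let $\mathcal E$ be the set of integers that lie in more than $U$ intervals of $\mathcal J$. Then
\begin{equation}\label{e:exc}
\#\mathcal E\leq8\cdot2^{-i-s}\|f\|_1 .
\end{equation}

\subsection{Linearization}
For $J\in\mathcal J$, let $u(J)$ be the number of intervals of $\mathcal J$ that contain $J$, including $J$ itself. Define
\[
\beta_u=\sum_{J\in\mathcal J:\ u(J)=u}K_J*g_J,\qquad1\leq u\leq U .
\]
For any signs $\epsilon_u$, the sum $\sum_u\epsilon_u\beta_u$ has the form $\sum_{j>j_0}K_j*\phi_j$ with $|\phi_j|\leq|g_j|$. Proposition \ref{p:bessel} and Lemma \ref{l:RM} therefore give
\begin{equation}\label{e:RMapp}
\Big\|\max_{w\leq U}\Big|\sum_{u\leq w}\beta_u\Big|\Big\|_2^2\lc(i+s)^22^{-s}\|f\|_1 .
\end{equation}

Let $x\notin\mathcal E$. The intervals of $\mathcal J$ containing $x$ form a chain $J_1\supsetneq\dots\supsetneq J_a$ with $a\leq U$, and $u(J_u)=u$. Thus $\beta_u(x)=K_{J_u}*g_{J_u}(x)$ for $u\leq a$, and $\beta_u(x)=0$ for $u>a$. An upper bound on the length of the intervals selects a final segment of this chain. Consequently
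\[
\sup_l\Big|\sum_{J\in\mathcal J:\ |J|\leq2^{l+2}}K_J*g_J(x)\Big|\leq2\max_{w\leq U}\Big|\sum_{u\leq w}\beta_u(x)\Big| .
\]
By \eqref{e:exc} and \eqref{e:RMapp}, the left side exceeds $\tau/3$ on a set of cardinality
\[
\lc\big(2^{-i-s}+\tau^{-2}(i+s)^22^{-s}\big)\|f\|_1 .
\]
Adding the contributions of the two grids to \eqref{e:small} proves Proposition \ref{p:key}. \qed

\section{Proof of Proposition \ref{p:bessel}: estimate for the linearized operator}\label{s:bessel}

Write $R_{j,j'}=R_{j,j',i}$ and $v_j=v_{j,i}$. For $j'\leq j$, the function $R_{j,j'}$ is supported in $\{|h|<2^{j+1}\}$, and
\[
\langle K_j*\phi_j,K_{j'}*\phi_{j'}\rangle=v_j\|\phi_j\|_2^2\,\chi_{\{j'=j\}}+\sum_y\phi_j(y)\sum_hR_{j,j'}(h)\overline{\phi_{j'}(y+h)} .
\]
Hence
\begin{equation}\label{e:expand}
\Big\|\sum_{j>j_0}K_j*\phi_j\Big\|_2^2\leq\sum_{j>j_0}v_j\|g_j\|_2^2+2\sum_{j>j_0}\|g_j\|_1\sum_{j_0<j'\leq j}\Gamma_{j,j'},
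\end{equation}
where
\[
\Gamma_{j,j'}=\sup_y\sum_h|R_{j,j'}(h)|\,|g_{j'}(y+h)| .
\]
By \eqref{e:size} and \eqref{e:height}, $v_j\|g_j\|_2^2\lc2^{-s}\|g_j\|_1$. So the first sum in \eqref{e:expand} is $\lc2^{-s}\|f\|_1$. For the second we prove that
\begin{equation}\label{e:Gamma}
\Gamma_{j,j'}\lc4^i2^{-j'/4}\qquad(j_0<j'\leq j).
\end{equation}
We shall use the following consequence of (cz-iii):
\begin{equation}\label{e:density}
\sum_{|h|<2^{j+1}}|g_{j'}(y+h)|\leq5\cdot2^j\qquad(y\in\Z,\ j'\leq j).
\end{equation}

\subsection{Comparable scales}
Suppose $j'>j/5$. Lemma \ref{l:canc}(ii) and \eqref{e:density} give
\[
\Gamma_{j,j'}\lc(j+1)4^i2^{-j'/2}\leq(5j'+1)4^i2^{-j'/2},
\]
which implies \eqref{e:Gamma}.

\subsection{Distant scales}
Suppose $j'\leq j/5$. Here the factor $j+1$ in the pointwise bound is too large, so we pass to the fourth moment. Since $j'\neq j$,
\[
\|R_{j,j'}\|_4^4=\sum_{n_1,\dots,n_4\in I_{j'}}\ \prod_{r=1}^4K_{j'}(n_r)\ \sum_h\prod_{r=1}^4K_j(h+n_r).
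\]
By \eqref{e:size}, the first product is $\lc16^i2^{-4j'}$ in absolute value. At most $3\cdot2^{2j'}$ quadruples fail to be unpaired. For these, \eqref{e:size} bounds the sum over $h$ by a constant times $16^i2^{-3j}$. For the others, of which there are at most $2^{4j'}$, we use Lemma \ref{l:canc}(iii). It follows that
\[
\|R_{j,j'}\|_4^4\lc2^{8i}2^{-2j'}2^{-3j}\big(1+(j+1)2^{2j'-j/2}\big)\lc2^{8i}2^{-2j'}2^{-3j},
\]
because $2j'-j/2\leq-j/10$. On the other hand, $|g_{j'}|\leq2^{j'}$, so \eqref{e:density} gives
\[
\Big(\sum_{|h|<2^{j+1}}|g_{j'}(y+h)|^{4/3}\Big)^{3/4}\lc2^{j'/4}2^{3j/4}.
\]
By H\"older's inequality,
\[
\Gamma_{j,j'}\lc4^i2^{-j'/2}2^{-3j/4}\cdot2^{j'/4}2^{3j/4}=4^i2^{-j'/4}.
\]
This completes the proof of \eqref{e:Gamma}.

Since $j_0=8(i+s)$, the sum of \eqref{e:Gamma} over $j'>j_0$ is $\lc4^{-s}$. Inserting this in \eqref{e:expand} proves Proposition \ref{p:bessel}. \qed

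\section{Proofs of Lemma \ref{l:count} and Lemma \ref{l:canc}}\label{s:prob}

In this section the constants in bounds for probabilities and expectations do not depend on $\omega$.

\subsection{Proof of Lemma \ref{l:count}}
The variable $\#A_k$ is a sum of independent indicators, and
\[
\E\,\#A_k\leq\sum_{i\geq0}\sum_{j\leq k+i}2^jp_i\leq2^{k+1}\sum_ic_i\lc2^k .
\]
Its variance is at most its mean. So it exceeds its mean by more than $2^k$ with probability $\lc2^{-k}$.

The variable $V_k=\sum_n\chi_{\{n\in B_k\}}|X_n|/n$ is a sum of independent terms with values in $[0,2^{-k}]$, and
\[
\E V_k\leq\sum_{i\geq0}\sum_{j=k+i+1}^{k+i+s_i}2^j\,2^{i-j}p_i=\sum_is_ic_i\lc1 .
\]
Its variance is at most $2^{-k}\E V_k$. So it exceeds its mean by more than $1$ with probability $\lc2^{-k}$.

All these variables are finite almost surely, and the Borel--Cantelli lemma finishes the proof. \qed

\subsection{Proof of Lemma \ref{l:canc}}
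For each $j$ we show that the estimates hold, with a fixed constant, outside an event whose probability is summable in $j$. By the Borel--Cantelli lemma, almost surely only finitely many $j$ are exceptional. Since $i\leq j$, these are covered by \eqref{e:size} after enlarging the constant.

For (i), fix $i$, $I$ and $\theta$. The summands are independent and have mean zero. They are bounded by $2^{i+1-j}\leq2\cdot2^{(i-j)/2}$, and their total variance is $\lc2^{i-j}$. Apply Bernstein's inequality to the real and imaginary parts. For a sufficiently large constant $A$, the sum exceeds $A(j+1)2^{(i-j)/2}$ in absolute value with probability $\lc2^{-10j}$. Take a union bound over $i\leq j$, over the at most $4^j$ intervals $I$, and over $\theta\in2^{-3j}\Z\cap[0,1)$. The derivative of the sum in $\theta$ is at most $4\pi2^{i+j}$ in absolute value, so the estimate extends to all $\theta$.

For (ii) and (iii) we use the following form of Hoeffding's inequality. Let $\Delta\subseteq\Z$ have at most four elements, and let $S\subseteq\Z$ have at most $L$ elements. For $a\in S$, let $\zeta_a$ be a real function of the variables $W_{n,i}$ with $n\in a+\Delta$, and assume $|\zeta_a|\leq b$. Then
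\begin{equation}\label{e:hoeff}
\PP\Big(\Big|\sum_{a\in S}(\zeta_a-\E\zeta_a)\Big|>13\,(j+1)\,b\sqrt L\Big)\leq26e^{-(j+1)^2/2}.
\end{equation}
Indeed, each set $a+\Delta$ meets at most $12$ others. So $S$ splits into $13$ classes, in each of which the $\zeta_a$ are independent, and Hoeffding's inequality applies to each class.

For (ii), take $\zeta_n=K_{j,i}(n+h)K_{j',i}(n)$ with $n\in I_{j'}$. Thus $L=2^{j'}$ and $b=4^{i+1}2^{-j-j'}$. If $h\neq0$, each $\zeta_n$ has mean zero. If $h=0$ and $j'\neq j$, each $\zeta_n$ vanishes. If $h=0$ and $j'=j$, their sum has mean $v_{j,i}$. In all cases $\sum_n(\zeta_n-\E\zeta_n)=R_{j,j',i}(h)$.

For (iii), take $\zeta_h=\prod_rK_{j,i}(h+n_r)$ with $h\in I_j-n_1$. Thus $L=2^j$ and $b=16^{i+1}2^{-4j}$. Since the quadruple is unpaired, one factor has mean zero and is independent of the others. Hence $\E\zeta_h=0$.

For given $j$ there are $\lc(j+1)^22^{4j}$ relevant choices of the parameters in (ii) and (iii). A union bound in \eqref{e:hoeff} completes the proof. \qed

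This also completes the proof of Theorem \ref{t:main}.

\section{Proofs of Theorem \ref{t:sharp} and Theorem \ref{t:TM}}\label{s:sharp}

\subsection{Proof of Theorem \ref{t:sharp}}
Take $f(y)=e(y)$ and the rotation by $\theta$. The hypothesis implies that, almost surely, $\sum_nX_ne(n\theta)/n$ converges for every $\theta$.

Suppose that $X_1$ is symmetric. By Billard's theorem \cite[Chapter 5]{Kah}, a trigonometric series with independent symmetric coefficients which almost surely converges everywhere almost surely converges uniformly. Talagrand \cite{Tal} proved that, for independent copies $X_n$ of a symmetric variable, $\sum_nX_ne(n\theta)/n$ almost surely converges uniformly if and only if $\E|X_1|\log\log(e^e+|X_1|)<\infty$. This gives the first assertion.

Suppose that $X_1$ has mean zero and is bounded below. Taking $\theta=0$, the three-series theorem shows that $\sum_nn^{-1}\E[X_1\chi_{\{|X_1|\leq n\}}]$ converges. For large $n$ its general term equals $-n^{-1}\E[X_1\chi_{\{X_1>n\}}]$. Summing in $n$ gives $\E|X_1|\log(2+|X_1|)<\infty$. \qed

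\subsection{Proof of Theorem \ref{t:TM}}
Let $H_N$ now be the operator on $\Z$ with weights $t(n)$. We first show that it is not of weak type $(1,1)$ uniformly in $N$. The example exploits the logarithmic loss in sums of weak $L^1$ functions, which goes back to Stein and Weiss \cite{SW}.

Let $m$ be a large power of $2$ and let $D=m^m$. Define
\[
\psi_l=m^l\sum_{0\leq a<D/m^l}t(a)\chi_{\{am^l\}},\qquad\psi=\frac1m\sum_{l=1}^m\psi_l .
\]
Then $\|\psi\|_1\leq D$. For $0\leq x<D$, write $x=a_lm^l+r_l$ with $0\leq r_l<m^l$. Since $t(qm^l+r_l)=t(q)t(r_l)$ for all $q\geq0$, we have
\begin{equation}\label{e:TM}
H_D\psi_l(x)=t(x)\frac{m^l}{r_l}\chi_{\{r_l\neq0\}}+t(r_l)\sum_{q=1}^{a_l}\frac{t(q)\,t(a_l-q)}{q+r_l/m^l}.
\end{equation}

By \eqref{e:gelfond} and summation by parts, convolution with $t(q)(q+\rho)^{-1}\chi_{\{q\geq1\}}$ is bounded on $\ell^2(\Z)$, uniformly in $\rho\in[0,1)$. Apply this in the variable $a_l$ for each fixed $r_l$. It shows that the last term of \eqref{e:TM} has bounded mean square over $0\leq x<D$. By the triangle inequality, so does its average over $l$.

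Now let $x$ be uniformly distributed in $[0,D)$. Its base $m$ digits $d_l=\lfloor r_l/m^{l-1}\rfloor$, $1\leq l\leq m$, are independent and uniform in $\{0,\dots,m-1\}$. Except with probability $1/m$, all $r_l$ are nonzero. In that case the first terms of \eqref{e:TM} have the same sign, and their average has absolute value at least
\[
\sum_{l=1}^m\frac1{d_l+1}.
\]
This sum has mean at least $\log m$ and variance at most $2$. By Chebyshev's inequality, for large $m$,
\begin{equation}\label{e:TMfail}
\#\big\{0\leq x<D:\ |H_D\psi(x)|>\tfrac12\log m\big\}\geq\tfrac12D\geq\tfrac12\|\psi\|_1 .
\end{equation}

Let $T$ be an irrational rotation. Choose an arc $B$ so short that the arcs $T^{-k}B$, $-D\leq k<D$, are disjoint, and put $f=\sum_k\psi(k)\chi_{T^{-k}B}$. For $0\leq k<D$, the $D$th partial sum of $\sum_nt(n)f(T^ny)/n$ equals $H_D\psi(k)$ on $T^{-k}B$. Letting $m\to\infty$ in \eqref{e:TMfail}, we see that the maximal function of the series is not of weak type $(1,1)$ on the circle.

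The partial sum operators are bounded on $L^1$ and commute with translations. Stein's maximal principle \cite{Ste} states that if, for each $f\in L^1$, the maximal function of such a sequence is finite on a set of positive measure, then it is of weak type $(1,1)$. Hence it is infinite almost everywhere for some $f\in L^1$. \qed

\end{document}
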